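# A short proof of Koldobsky's theorem on common subspaces of $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koldobsky proved that, for every $n\ge 2$ and every compact set $Q\subset(0,\infty)$ containing no even integer, some non-Hilbertian $n$-dimensional space embeds isometrically in $L_q$ for all $q\in Q$. We prove this by comparing two binomial series. The norm is $|x|+\varepsilon x_1^2/|x|$, with an explicit $\varepsilon$. A separate argument gives an infinite-dimensional example.

AMS classification: Primary 46B04, Secondary 46E30.

## 1. Introduction

If a normed space embeds isometrically in $L_p$ for some $p<2$ and in $L_q$ for some $q>2$, must it be a Hilbert space? Koldobsky [3] showed that the answer is no in every finite dimension $n\ge2$. In fact, one non-Hilbertian space can serve for all exponents in a given compact subset of $(0,\infty)\setminus\{2,4,6,\dots\}$.

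His proof extends a construction of Schneider [9]. One perturbs the Euclidean norm, writes the $q$-th power of the new norm on the sphere as $\int|\langle x,\xi\rangle|^q\,b(\xi)\,d\xi$, and shows that $b$ stays positive. The work lies in finding and estimating $b$. In [3] this takes spherical harmonics, the Funk–Hecke formula, the addition theorem, powers of the Laplace–Beltrami operator and the asymptotics of the eigenvalues. A later inversion formula [5] rests on the Fourier transform of distributions. Both methods handle arbitrary smooth even perturbations.

The theorem needs only one perturbation, and we take $1+\varepsilon x_1^2$. Its $q$-th power is a binomial series in $x_1^2$. So is $(1+zx_1^2)^{q/2}$, which comes from a Euclidean norm and therefore has an explicit density. Dividing the coefficients of the first series by those of the second produces $b$. The division is possible because $q/2$ is not an integer. The whole proof consists of Lemma 1 and the proof of Theorem 1, and it uses only polar coordinates, Cauchy's estimate and a geometric series.

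The plan of perturbing a constant density is that of [9] and [3], and formula (3) below is classical. Representing monomials by differentiating powers of Euclidean norms is also a known device: in [4, Lemma 1] it is done, by differentiation in $x$, for $x_n^2$ and (when $q=1$) for $x_n^4$. Neyman [7] proved that, for $q\ge1$ not an even integer, every continuous even function on the sphere is a uniform limit of linear combinations of the functions $|\langle\cdot,\xi\rangle|^q$. Our contribution is to obtain all the powers $x_1^{2k}$ from one generating function, with a bound that allows them to be summed.

Section 4, which is not needed for Koldobsky's theorem, shows that the space can be taken infinite-dimensional. We know of no earlier proof of this.

## 2. Some properties of ellipsoids

All spaces are real, and $L_q=L_q([0,1])$. We write $|x|$ for the Euclidean norm, and $D$ and $\Omega_n$ for the Euclidean unit ball and unit sphere of $\mathbb R^n$, $n\geq 2$.

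**Lemma 1.** *Let $q>0$. There are a constant $c>0$ and real polynomials $w_0=1,w_1,w_2,\dots$ on $\Omega_n$, all depending on $n$ and $q$, such that $|w_k|\le 2^{n+q+k}$ and*

$$\binom{q/2}{k}x_1^{2k}=c\int_{\Omega_n}|\langle x,\xi\rangle|^q\,w_k(\xi)\,d\xi\qquad(x\in\Omega_n,\ k\ge0).\tag{1}$$

*Proof.* Let $T$ be a positive diagonal matrix. We integrate $|\langle x,u\rangle|^q$ over the ellipsoid $TD$ in two ways. On the left we substitute $u=Tv$ and use rotation invariance, and on the right we use polar coordinates:

$$\det T\cdot|Tx|^q\int_D|v_1|^q\,dv=\frac1{n+q}\int_{\Omega_n}|\langle x,\xi\rangle|^q\,|T^{-1}\xi|^{-n-q}\,d\xi.\tag{2}$$

Take $T=\operatorname{diag}(\sqrt{1+z},1,\dots,1)$ with $z>-1$, and put $1/c=(n+q)\int_D|v_1|^q\,dv$. For $x\in\Omega_n$, formula (2) becomes

$$(1+zx_1^2)^{q/2}=c\int_{\Omega_n}|\langle x,\xi\rangle|^q\,w(z,\xi)\,d\xi,\qquad w(z,\xi)=\frac{(1+z)^{(n+q-1)/2}}{\bigl(1+z(1-\xi_1^2)\bigr)^{(n+q)/2}}.\tag{3}$$

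The function $w(\cdot,\xi)$ is holomorphic in the disc $|z|<1$. Write $w(z,\xi)=\sum_k w_k(\xi)z^k$. The coefficients are real polynomials in $\xi_1^2$, and $w_0=1$.

On the circle $|z|=1/2$ we have $|1+z|\le2$ and $|1+z(1-\xi_1^2)|\ge1/2$, so $|w|\le2^{n+q}$. Cauchy's estimate gives $|w_k|\le2^{n+q+k}$. Hence, for real $|z|<1/2$, the series can be integrated term by term in (3). Comparing the coefficients of $z^k$ gives (1). ∎

## 3. Main result

Suppose that a function $N\geq 0$ on $\mathbb R^n$ has a Lévy representation

$$N(x)^q=\int_{\Omega_n}|\langle x,\xi\rangle|^q\,d\mu(\xi)\qquad(x\in\mathbb R^n)\tag{4}$$

with a positive measure $\mu$ of total mass $M\in(0,\infty)$. Choose a measurable map $F:[0,1]\to\Omega_n$ with distribution $\mu/M$. Then $x\mapsto M^{1/q}\langle x,F(\cdot)\rangle$ is a linear map into $L_q$, and the image of $x$ has norm $N(x)$. In particular, if (4) holds with $q=1$, then $N$ satisfies the triangle inequality.

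**Theorem 1** (Koldobsky [3]). *Let $n\ge2$, and let $Q$ be a compact subset of $(0,\infty)\setminus\{2,4,6,\dots\}$. Then there is an $n$-dimensional Banach space, not isometric to a Hilbert space, which embeds isometrically in $L_q$ for every $q\in Q$.*

*Proof.* Enlarging $Q$, we may assume that $1\in Q$. Let $R=\max Q\ge1$, and let $\delta\in(0,1]$ be the distance from $Q$ to $\{0,2,4,\dots\}$. Put

$$N(x)=|x|+\varepsilon\,\frac{x_1^2}{|x|},\qquad N(0)=0,\qquad\text{where }\ 0<\varepsilon\le\frac{\delta}{2^{n+R+4}R}.$$

Fix $q\in Q$. The numbers

$$\rho_k=\binom qk\Big/\binom{q/2}k=\prod_{j=0}^{k-1}\Bigl(1+\frac{q}{q-2j}\Bigr)$$

are well defined, and $|\rho_k|\le(1+R/\delta)^k\le(2R/\delta)^k$. With $w_k$ from Lemma 1, define

$$b=1+\sum_{k\ge1}\varepsilon^k\rho_k\,w_k .$$

The $k$-th term of the sum is at most $2^{n+R}(4R\varepsilon/\delta)^k\le4^{-k}$ in absolute value. So the series converges uniformly on $\Omega_n$, and $b\ge2/3$. Integrating term by term and using (1), we get for $x\in\Omega_n$

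$$c\int_{\Omega_n}|\langle x,\xi\rangle|^q\,b(\xi)\,d\xi=\sum_{k\ge0}\binom qk\varepsilon^kx_1^{2k}=(1+\varepsilon x_1^2)^q=N(x)^q.$$

By homogeneity, (4) holds for every $q\in Q$. The case $q=1$ shows that $N$ is a norm, so $(\mathbb R^n,N)$ embeds isometrically in $L_q$ for every $q\in Q$. The parallelogram law fails, because

$$2N(e_1)^2+2N(e_2)^2-N(e_1+e_2)^2-N(e_1-e_2)^2=2(1+\varepsilon)^2+2-(2+\varepsilon)^2=\varepsilon^2.\qquad∎$$

It is observed in [3] that one even exponent $2l\ge4$ may be added to $Q$. Lemma 1 gives this too. Take the norm $N(x)=(|x|^{2l}+\varepsilon x_1^{2l})^{1/(2l)}$. It satisfies (4) for the exponent $2l$, with a uniform measure plus a point mass at $e_1$. For $q\in Q$, replace $b$ by

$$1+\sum_{k\ge1}\varepsilon^k\binom{q/(2l)}{k}\binom{q/2}{lk}^{-1}w_{lk}.$$

The number $d=\inf\{|q/2-j|/(j+1):q\in Q,\ j=0,1,2,\dots\}$ is positive, and the $k$-th term is bounded by $2^{n+R}\bigl(\varepsilon R(2/d)^l\bigr)^k$. So this density is positive for small $\varepsilon$. The parallelogram law for $e_1,e_2$ would require $2(1+2^{-l}\varepsilon)^{1/l}=1+(1+\varepsilon)^{1/l}$, which fails to first order in $\varepsilon$.

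## 4. An infinite-dimensional example

The number $\varepsilon$ in Theorem 1 depends on $n$. To remove this dependence we use another norm and replace the sphere by Gaussian variables.

Renormings of Hilbert space that embed isometrically in $L_p$, $p<1$, were studied by Kalton and Koldobsky [1]. Gaussian mixtures are used to embed rotationally symmetric norms in $L_1$ by Ryabogin and Zvavitch [8] and by Lonke [6]. Geometric means of Euclidean norms appear in [2]; ours has one negative weight. The functional $I$ below is, up to a constant, the usual fractional derivative at zero.

**Theorem 2.** *Let $Q$ be as in Theorem 1. For $x\in\ell_2$ put $A=|x|^2$ and $B=|x|^2+x_1^2$. For all sufficiently small $\theta>0$, the formula*

$$\|x\|=A^{-\theta/2}B^{(1+\theta)/2},\qquad\|0\|=0,$$

*defines an equivalent non-Hilbertian norm on $\ell_2$, and the resulting space embeds isometrically in $L_q$ for every $q\in Q$.*

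*Proof.* Assume that $1\in Q$, keep the notation $R,\delta$, and let $\theta\le\delta/(2R)$. Fix $q\in Q$ and put $a=q/2$, $m=\lceil a\rceil$, $\beta=(1+\theta)a$. Then

$$m-1+\delta/2\le a<\beta\le m-\delta/4.$$

For a smooth function $h$ on $[0,\infty)$ that is $O(\lambda^a)$ at infinity, the integral

$$I(h)=\int_0^\infty\Bigl(h(\lambda)-\sum_{j<m}\frac{h^{(j)}(0)}{j!}\lambda^j\Bigr)\lambda^{-\beta-1}\,d\lambda$$

converges absolutely. The number $\kappa=I\bigl((1+\lambda)^a\bigr)$ is positive, since the $m$-th derivative of $(1+\lambda)^a$ is positive. For $x\ne0$, rescaling $\lambda$ by $B/A$ gives

$$I\bigl((A+\lambda B)^a\bigr)=\kappa A^{a-\beta}B^\beta=\kappa\|x\|^q.\tag{5}$$

Let $\gamma_v$ be the centered Gaussian density with variance $v$, and let $g$ be a standard Gaussian variable. Put $y=(x_2,x_3,\dots)$ and

$$W(u)=\mathbb E\bigl|x_1u+|y|g\bigr|^q\big/\,\mathbb E|g|^q.$$

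A sum of independent Gaussian variables is Gaussian, so $\int W\gamma_v\,du=(vx_1^2+|y|^2)^a$. Therefore

$$(A+\lambda B)^a=\int_{\mathbb R}W(u)f(\lambda,u)\,du,\qquad f(\lambda,u)=(1+\lambda)^a\gamma_{v(\lambda)}(u),\quad v(\lambda)=\frac{1+2\lambda}{1+\lambda}.\tag{6}$$

We need three bounds on $f$. Below, $C$ and $C'$ depend only on $Q$.

* For $\lambda\le1$ we have $1\le v\le3/2$. Each $\partial_\lambda^jf$ with $0\le j\le m$ is $\gamma_v$ times a polynomial in $u$ of degree at most $2m$ with bounded coefficients. Hence $|\partial_\lambda^jf|\le C\gamma_{5/3}$.
* For $\lambda\ge2$ we have $5/3\le v\le2$, so $f\ge\frac12\lambda^a\gamma_{5/3}$.
* For all $\lambda$ we have $0<f\le\sqrt2\,(1+\lambda)^a\gamma_2$.

Put $\varphi(u)=I(f(\cdot,u))$. Since $W$ grows polynomially, the first and third bounds justify differentiating (6) under the integral sign and applying Fubini's theorem. They also show that $\varphi$ is integrable. Thus (5) gives

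$$\kappa\|x\|^q=\int_{\mathbb R} W(u)\varphi(u)\,du.\tag{7}$$

To see that $\varphi>0$, split the integral defining it at $\lambda=1$. By the first bound, the Taylor remainder on $[0,1]$ and the Taylor polynomial on $[1,\infty)$ together contribute, in absolute value, at most

$$C\Bigl(\frac1{m-\beta}+\sum_{j<m}\frac1{\beta-j}\Bigr)\gamma_{5/3}\le C'\gamma_{5/3}.$$

The remaining part is

$$\int_1^\infty f\,\lambda^{-\beta-1}\,d\lambda\ \ge\ \frac{\gamma_{5/3}}2\int_2^\infty\lambda^{-\theta a-1}\,d\lambda\ \ge\ \frac{\gamma_{5/3}}{2R\theta}.$$

So if also $\theta<1/(2RC')$, then $\varphi>0$ for every $q\in Q$.

Take independent random variables $U,g_2,g_3,\dots$ on $[0,1]$, where $U$ has density proportional to $\varphi$ and the $g_k$ are standard Gaussian. By (7), a constant multiple of the map $x\mapsto x_1U+\sum_{k\ge2}x_kg_k$ sends $x$ to a function of $L_q$-norm $\|x\|$. The case $q=1$ shows that $\|\cdot\|$ is a norm, and clearly $|x|\le\|x\|\le2|x|$. The parallelogram law for $e_1,e_2$ would require $(3/2)^{1+\theta}=(1+2^{1+\theta})/2$, which contradicts the strict convexity of $t^{1+\theta}$. ∎
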